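\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cat{{\sf cat}}
\def\TC{{\sf TC}}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Sph{\mathbb S}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[The $\TC$-Generating Function Need Not Be Rational]{Fractional Growth, Nilpotence and the Irrationality of the $\TC$-Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the rationality conjecture for the $\TC$-generating function, in the weak form proposed by Farber, Kishimoto and Stanley. For each rational number $\theta\geq1$ we construct a simply connected finite complex whose $r$-th topological complexity is $\lceil\theta r\rceil$ for all $r\geq2$. We also construct a closed $2$-connected $10$-manifold whose $\TC$-generating function has the unit circle as a natural boundary, and so is transcendental. Both results come from an exact formula for the LS category of Cartesian powers in terms of a single map of spectra. As a by-product, we answer a question of Aguilar-Guzm\'an, Gonz\'alez and Oprea on polyhedral products.
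\end{abstract}

\maketitle

\section{Main results}

Farber and Oprea \cite{FO} assemble the higher topological complexities of a connected finite CW complex $X$ into the series
$$\F_X(x)=\sum_{r=1}^\infty\TC_{r+1}(X)\,x^r.$$
Its numerator $P_X(x)=(1-x)^2\F_X(x)$ is a polynomial exactly when the difference $\TC_{r+1}(X)-\TC_r(X)$ is eventually constant. The original \emph{rationality conjecture} predicted that $P_X$ is a polynomial with $P_X(1)=\cat(X)$. Farber, Kishimoto and Stanley \cite{FKS} showed that the value at $1$ can be different, and they restated the conjecture as the assertion that $P_X$ is a polynomial. Aguilar-Guzm\'an, Gonz\'alez and Oprea \cite[Theorem~1.3]{AGO} then proved that the degree of this polynomial can be arbitrarily large. The conjecture has since been verified for further families of spaces \cite{BR,GJ}, and it has been studied in rational homotopy theory \cite{KY}.

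Our first result shows that $P_X$ need not be a polynomial of any degree.

\begin{theorem}\label{thm:A}
For every rational number $\theta\geq1$ there is a simply connected finite CW complex $Z_\theta$ such that
$$\cat(Z_\theta^r)=\lceil\theta r\rceil\ \ (r\geq1)\qquad\text{and}\qquad\TC_r(Z_\theta)=\lceil\theta r\rceil\ \ (r\geq2).$$
If $\theta\leq2$, then $Z_\theta$ can be taken of dimension $4$.
\end{theorem}

Thus $\F_{Z_\theta}$ has a pole at every $b$-th root of unity, where $b$ is the denominator of $\theta$. Also $P_{Z_\theta}(1)=\theta$, so this value need not be the cup-length, as was suggested in \cite[Section~3]{AGO}. The range $\theta\geq1$ cannot be enlarged, since cup-length gives $\TC_r\geq r-1$ for every non-contractible simply connected finite complex. Dimension $4$ is the least possible for a simply connected counterexample (Remark~\ref{rem:dim}).

The functions in Theorem~\ref{thm:A} are still rational. One could therefore hope to save the conjecture by allowing further poles, or by considering only manifolds, or only spaces with torsion-free homology. Our second result rules out all three options at once.

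\begin{theorem}\label{thm:B}
There is a closed, smooth, $2$-connected $10$-manifold $M$, with torsion-free homology, such that
$$\lim_{r\to\infty}\bigl(\TC_r(M)-2r\bigr)=\infty\qquad\text{and}\qquad\lim_{r\to\infty}\frac{\TC_r(M)}{r}=2.$$
The unit circle is a natural boundary for $\F_M(x)$. In particular, $\F_M(x)$ is neither rational nor algebraic.
\end{theorem}

We also obtain information about polyhedral products. In \cite[Theorem~1.6]{AGO} the formula $\TC_r(\underline X^K)=\max_{\sigma\in K}\sum_{i\in\sigma}\TC_r(X_i)$ is proved under three hypotheses:
\begin{enumerate}
\item $\TC_r(X_i)=r\,\cat(X_i)$ for all $i$;
\item $\cat$ is additive on products of distinct members of the family $\{X_i\}$;
\item $\TC_r$ is additive on such products.
\end{enumerate}
The authors ask in \cite[Section~6.4]{AGO} whether (2) or (3) can be dropped.

\begin{corollary}\label{cor:poly}
Hypothesis $(2)$ follows from $(1)$ and $(3)$. For each $r\geq2$, the formula can fail for a family satisfying $(1)$ and $(2)$.
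\end{corollary}

In Section~\ref{sec:powers} we attach a sequence $\beta_f(r)$ to a map of spectra $f\colon\Sph\to T$, and give conditions under which $\cat(X^r)=cr+\beta_f(r)$. Theorem~\ref{thm:A} comes from $f=p^a\colon\Sph\to\Sph/p^b$, and Theorem~\ref{thm:B} from the Hopf map $\eta$. The idea that a nilpotent Hopf invariant lowers the category of a product goes back to Iwase \cite{Iw} and Stanley \cite{Sta}, and it underlies the example in \cite{FKS}. Stable sections of Ganea fibrations were studied by Scheerer, Stanley and Tanr\'e \cite{SST}. What we add is control of all the powers $X^r$, where the vanishing of smash powers of $f$ does not tell the whole story: $\eta^4=0$, and yet $\beta_\eta$ is unbounded.

We do not know whether $\lim\TC_r(X)/r$ can be irrational for a finite complex, and we do not settle the conjecture for aspherical complexes.

\section{Background}\label{sec:background}

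We normalize $\cat$ and $\TC_r$ to vanish on a point. We use the product inequality for $\cat$ and the bounds
\begin{equation}\label{eq:bounds}
\cat(X^{r-1})\leq\TC_r(X)\leq\cat(X^r);
\end{equation}
see \cite{CLOT,BGRT}. Throughout, $X$ is a connected finite complex with a base point.

\subsection{Open covers}

\begin{lemma}\label{lem:ostrand}
If $\cat(X)\leq k$, then for every $N$ the diagonal $X\to X^N$ can be deformed into the subspace of points having at most $k$ coordinates different from the base point.
\end{lemma}

\begin{proof}
We may assume that $N>k$ and that $X$ is simplicial. By Ostrand's lemma (see \cite[Lemma~6.1 and Remark~6.2]{AGO}) there are $N$ open sets, each contractible in $X$, any $k+1$ of which cover $X$. After a fine subdivision, the largest subcomplexes $X_1,\dots,X_N$ contained in these sets have the same properties. Deform the $i$-th coordinate of the diagonal so that it sends $X_i$ to the base point. Each point lies outside at most $k$ of the $X_i$.
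\end{proof}

\subsection{Stable sections}

Let $\Sph$ be the sphere spectrum and let $D$ denote Spanier--Whitehead duality. A spectrum is $d$-connective if its homotopy groups vanish below degree $d$. For a parametrized spectrum $\mathcal V$ over $X$ (see \cite{MS}), let $\Gamma(\mathcal V)$ be its spectrum of sections. Since $X$ is finite, $\Gamma$ preserves homotopy colimits and takes external smash products to smash products. If the fibres of $\mathcal V$ are $d$-connective, then $\Gamma(\mathcal V)$ is $(d-\dim X)$-connective. The constant parametrized spectrum $W_X$ has $\Gamma(W_X)=W\wedge DX_+$.

For a map $E\to X$ with homotopy fibres $E_x$, let $A(E)$ be the spectrum of sections of $x\mapsto\Sigma^\infty(E_x)_+$. The functor $A$ preserves homotopy colimits of spaces over $X$, and $A(E\times E')\simeq A(E)\wedge A(E')$ for external products. A \emph{stable section} of $E$ is a lift to $\pi_0A(E)$ of the unit $1\in\pi_0A(X)=\pi_0DX_+$. A homotopy section gives a stable section. The following converse is standard; compare \cite[Section~3]{KW}.

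\begin{lemma}\label{lem:freud}
Suppose the homotopy fibre $F$ of $E\to X$ is $(d-1)$-connected, $d\geq1$, and $\dim X\leq2d-1$. If $E$ has a stable section, then it has a homotopy section.
\end{lemma}

\begin{proof}
A stable section is a section of the fibration whose fibre is the homotopy fibre of $\Omega^\infty\Sigma^\infty F_+\to\Omega^\infty\Sph$ over $1$. The space $E$ maps to this fibration. On fibres the map is equivalent to $F\to\Omega^\infty\Sigma^\infty F$, which is $(2d-1)$-connected by Freudenthal's theorem.
\end{proof}

\subsection{Ganea fibrations}

Let $G_k=G_k(X)\to X$ be the $(k+1)$-fold fibrewise join of the based path fibration. We use the following facts from \cite{CLOT}.
\begin{itemize}
\item It has a section if and only if $\cat(X)\leq k$. Every map to $X$ from a complex of category at most $k$ lifts to $G_k$.
\item Up to homotopy, $G_0$ is a point and $G_{k+1}$ is obtained from $G_k$ by attaching a cone.
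\item It is the homotopy pullback of the fat wedge in $X^{k+1}$ along the diagonal.
\item If $X$ is $(n-1)$-connected, its fibre is $((k+1)n-2)$-connected.
\end{itemize}

Let $e\colon\Sph_X\to\E$ be the fibrewise cofibre of the map $\Sigma^\infty((G_0)_x)_+\to\Sph$. The fibres of $\E$ are equivalent to $\Sigma^\infty\Sigma\Omega X$. Unreduced suspension takes joins to smash products, so there are cofibre sequences
$$A(G_k)\longrightarrow DX_+\longrightarrow Q_k:=\Gamma\bigl(\E^{\wedge(k+1)}\bigr).$$
The unit maps to $e_k:=e^{\wedge(k+1)}\in\pi_0Q_k$, and the inclusion $G_{k-1}\to G_k$ induces $\Gamma(e\wedge1)\colon Q_{k-1}\to Q_k$.

Since $G_0$ is contractible, homotopy classes of maps $\E\to W_X$ correspond to reduced classes in $\widetilde W^0(X)$. We write $\hat u\colon\E\to\Sph^n_X$ for the map corresponding to a reduced stable cohomotopy class $u\in\widetilde\pi^n(X)$. Then $\hat u\circ e=u$, and the correspondence is linear over $\pi^*(X)$. In particular $u\cdot\hat v=\widehat{uv}$.

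\section{The LS category of powers}\label{sec:powers}

A filtered spectrum is a sequence $U_0\to U_1\to\cdots$. Products are filtered by
$$(U\wedge U')_k=\hocolim_{i+j\leq k}U_i\wedge U'_j,$$
and likewise for Cartesian products of filtered spaces. For a map $f\colon\Sph\to T$ with fibre $B$, let $\Phi_f$ be the filtered spectrum $B\to\Sph=\Sph=\cdots$. Let $\Phi_f[c]$ be its shift, which is zero below filtration $c$ and equals $B$ in filtration $c$. Thus $(\Phi_f[c]^{\wedge r})_{cr+j}=(\Phi_f^{\wedge r})_j$, and the stages below $cr$ vanish.

\begin{definition}
We let $\beta_f(r)$ be the least $j\geq0$ such that $1\in\pi_0\Sph$ lifts along $(\Phi_f^{\wedge r})_j\to\Sph$.
\end{definition}

The stage $(\Phi_f^{\wedge r})_r$ is $\Sph$, and the filtration quotients are
\begin{equation}\label{eq:gr}
(\Phi_f^{\wedge r})_i/(\Phi_f^{\wedge r})_{i-1}\simeq\bigvee_{J\subseteq[r],\ |J|=i}T^{\wedge J}\wedge B^{\wedge([r]\setminus J)},
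\end{equation}
where $[r]=\{1,\dots,r\}$. Multiplying lifts shows that $\beta_f$ is subadditive. The map from $\Phi_f$ to the constant filtered spectrum $\Sph$, applied to the last factor, gives filtered maps
\begin{equation}\label{eq:trans}
\Phi_f^{\wedge(r+1)}\longrightarrow\Phi_f^{\wedge r}
\end{equation}
over $\Sph$. Hence $\beta_f$ is nondecreasing.

\begin{proposition}\label{prop:upper}
Let $X$ be $(n-1)$-connected, with $n\geq2$, and let $c\geq1$ satisfy
$$\dim X\leq\min\{2cn,\ (c+2)n-2\}.$$
Suppose $T$ has cells of dimension at most $1$ and $e_c\colon\Sph\to Q_c$ factors through $f\colon\Sph\to T$. Then $\cat(X^r)\leq cr+\beta_f(r)$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Put $A_k=A(G_k)$. The fibres of $\E$ are $n$-connective, so $Q_{c+1}$ is $2$-connective. Hence the unit lifts to a map $s\colon\Sph\to A_{c+1}$. Consider the cofibre sequence
$$A_{c+1}/A_c\longrightarrow Q_c\longrightarrow Q_{c+1}.$$
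Since $[T,Q_{c+1}]=0$, the given map $T\to Q_c$ lifts to $A_{c+1}/A_c$. Since $\pi_1Q_{c+1}=0$, the composite of this lift with $f$ is the image of $s$. Passing to fibres, we get a map of arrows from $B\to\Sph$ to $A_c\to A_{c+1}$. This is a filtered map $\Phi_f[c]\to A_\bullet$ that carries $1$ to a lift of the unit.

Let $k=cr+\beta_f(r)$. Taking $r$-th smash powers, we find that the unit of $D(X^r)_+$ lifts to
$$(A_\bullet^{\wedge r})_k=A\bigl((G_\bullet^{\times r})_k\bigr).$$
A product of cones is a cone on a join. So each stage of $G_\bullet^{\times r}$ is obtained from the previous one by attaching cones, and $(G_\bullet^{\times r})_k$ has category at most $k$. Its map to $X^r$ therefore lifts to $G_k(X^r)$, and $G_k(X^r)$ has a stable section. Lemma~\ref{lem:freud} applies with $d=(k+1)n-1$, because $\dim X^r\leq2ncr\leq2nk\leq2d-1$.
\end{proof}

\begin{proposition}\label{prop:lower}
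Let $c\geq1$ and $f\colon\Sph\to T$. Suppose there are maps $\lambda\colon Q_{c-1}\to\Sph$ and $\mu\colon Q_c\to T$ with
$$\lambda\circ e_{c-1}=1\qquad\text{and}\qquad\mu\circ\Gamma(e\wedge1)\simeq f\circ\lambda.$$
Then $\cat(X^r)\geq cr+\beta_f(r)$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Filter $X^{c+1}$ by the number of coordinates different from the base point, and let $H_\bullet$ be the homotopy pullback of this filtration along the diagonal of $X$. Then $H_c\simeq G_c$, and $H_k=X$ for $k>c$. The $(c-1)$-st stage of $X^{c+1}$ lies in the product of $X$ with the fat wedge of $X^c$, and this product lies in the $c$-th stage. So $H_{c-1}\to H_c$ factors through the inclusion $G_{c-1}\to G_c$. We obtain a homotopy commutative diagram
$$\begin{array}{ccccc}
DX_+/A(H_{c-1})&\longrightarrow&Q_{c-1}&\stackrel{\lambda}{\longrightarrow}&\Sph\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle f}\\
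DX_+/A(H_c)&\stackrel{\simeq}{\longrightarrow}&Q_c&\stackrel{\mu}{\longrightarrow}&T.
\end{array}$$
Choose a homotopy and take vertical fibres. This gives a map of arrows from $A(H_c)/A(H_{c-1})\to DX_+/A(H_{c-1})$ to $B\to\Sph$. Hence there is a filtered map $A(H_\bullet)\to\Phi_f[c]$ that carries the unit to $\lambda\circ e_{c-1}=1$.

Let $k=\cat(X^r)$. Apply Lemma~\ref{lem:ostrand} to $X^r$ with $N=(c+1)r$, and project each of the $N$ copies of $X^r$ to the appropriate factor $X$. We see that the product of the diagonals, $X^r\to(X^{c+1})^r$, deforms into the $k$-th stage of the product filtration. So $(H_\bullet^{\times r})_k\to X^r$ has a homotopy section, and the unit lifts to $(A(H_\bullet)^{\wedge r})_k$. Consequently $1\in\pi_0\Sph$ lifts to $(\Phi_f[c]^{\wedge r})_k$, which means that $k\geq cr+\beta_f(r)$.
\end{proof}

\section{Fractional growth}\label{sec:fractional}

Fix integers $b\geq1$ and $0\leq a\leq b$, and a prime $p>b$. In this section $f\colon\Sph\to T=\Sph/p^b$ is $p^a$ times the inclusion of the bottom cell.

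\subsection{The stable calculation}

\begin{lemma}\label{lem:moore}
$\beta_f(r)=\lceil(b-a)r/b\rceil$ for all $r\geq1$.
\end{lemma}

\begin{proof}
Let $C$ be the free chain complex with generators $g$ in degree $-1$, $x,y,t$ in degree $0$ and $w$ in degree $1$, and with
$$\partial x=p^ag,\qquad\partial y=p^bg,\qquad\partial t=g,\qquad\partial w=y-p^bt.$$
Give $g,x,y$ weight $0$ and $t,w$ weight $1$. The homology of $C$ is $\Z$, generated by $z=x-p^at$. The quotient by the weight $0$ subcomplex has homology $\Z/p^b$, generated by $-t$, and $z$ maps to $p^a$ times this generator. So the weight filtration of $C$ is a model for $H\Z\wedge\Phi_f$, and that of $C^{\otimes r}$ is a model for $H\Z\wedge\Phi_f^{\wedge r}$.

\emph{Lower bound.} Define a rational $0$-cocycle on $C$ by
$$\varphi(x)=0,\qquad\varphi(t)=-p^{-a},\qquad\varphi(y)=-p^{b-a}.$$
Then $\varphi^{\otimes r}(z^{\otimes r})=1$. On a basis tensor of weight $k$, the value of $\varphi^{\otimes r}$ is either $0$ or $\pm p^{(b-a)r-bk}$. If $bj<(b-a)r$, it follows that $\varphi^{\otimes r}$ takes values in $p\Z$ on integral chains of weight at most $j$. No such chain is homologous to $z^{\otimes r}$, so $\beta_f(r)>j$.

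\emph{Upper bound.} By subadditivity we may assume $r\leq b$. Let $j=\lceil(b-a)r/b\rceil$. In $C\otimes\Z[1/p]$ put $z'=x-p^{a-b}y$. This is a cycle of weight $0$, and $z-z'=p^{a-b}\partial w$. So $z^{\otimes r}-z'^{\otimes r}=\partial h$, where
$$h=\sum_{i=1}^rz'^{\otimes(i-1)}\otimes p^{a-b}w\otimes z^{\otimes(r-i)}.$$
In $z$ and in $z'$, a coefficient of weight $k$ has $p$-adic valuation at least $(a-b)+bk$. In $p^{a-b}w$ the corresponding bound is $(a-2b)+bk$. Hence a coefficient of weight $k$ in $h$ has valuation at least $(a-b)r-b+bk$, which is nonnegative for $k>j$. Write $h=h_{\leq j}+h_{>j}$ according to weight. Then $h_{>j}$ is integral, and
$$z^{\otimes r}-\partial h_{>j}=z'^{\otimes r}+\partial h_{\leq j}$$
is an integral cycle of weight at most $j$.

Let $K$ be the cofibre of $(\Phi_f^{\wedge r})_j\to\Sph$. We have shown that $\Sph\to K$ is zero in homology. By \eqref{eq:gr}, $K$ is $p$-power torsion and $(1-r)$-connective. The fibre of $\Sph_{(p)}\to H\Z_{(p)}$ is $(2p-3)$-connective, and $r\leq b<2p-2$. Therefore the Hurewicz map $\pi_0K\to H_0K$ is injective. So $\Sph\to K$ is null, and $\beta_f(r)\leq j$.
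\end{proof}

\subsection{The complexes}

Let $L=S^1\cup_{p^b}e^2$, and let $\alpha\colon L\to S^2$ be the pinch map followed by a map of degree $p^a$. Define
$$X_{a,b}=(L\times S^2)\cup_\alpha S^2,$$
where $L\times\{*\}$ is glued to the new sphere by $\alpha$. This complex has cells in dimensions $0,2,2,3,4$, so it is simply connected. There are maps $u,v\colon X_{a,b}\to S^2$ defined as follows. On $L\times S^2$ they are $\alpha\circ\mathrm{pr}_1$ and $\mathrm{pr}_2$. On the new sphere they are the identity and the constant map. Their cohomology classes form a basis of $H^2(X_{a,b})$ and have square zero. Moreover $H^4(X_{a,b})=\Z/p^b$, and $uv$ is $p^a$ times a generator, because $(u,v)$ has degree $p^a$ on the $4$-cell.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\theta=c+(b-a)/b$ with $c\geq1$, taking $c=1$ if $\theta\leq2$. By Lemma~\ref{lem:moore}, $\lceil\theta r\rceil=cr+\beta_f(r)$. Put
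$$W=X_{a,b}\vee X_{a,b},\qquad Z_\theta=W\times(S^2\vee S^2)^{c-1},\qquad Y=X_{a,b}\times(S^2)^{c-1}.$$

\emph{Step 1: $\cat(Z_\theta^r)\leq\lceil\theta r\rceil$.} Over $W$, the fibres of $\E$ are $2$-connective with $\pi_2=H_2(W)$. Since $\dim W=4$, we have
$$\pi_0Q_1=H^4\bigl(W;H_2(W)\otimes H_2(W)\bigr),$$
and $e_1=e\wedge e$ is the cup square of the fundamental class in $H^2(W;H_2(W))$. The group $\pi_0Q_1$ is annihilated by $p^b$, and $e_1$ is divisible by $p^a$. So $e_1$ factors through $f$. Proposition~\ref{prop:upper}, with $n=2$ and $c=1$, gives $\cat(W^r)\leq r+\beta_f(r)$. Now use the product inequality.

\emph{Step 2: $\cat(Y^r)\geq\lceil\theta r\rceil$.} Let $v_1=v$, and let $v_2,\dots,v_c$ be the projections of $Y$ to its sphere factors. Regard these maps and $u$ as classes in $\widetilde\pi^2(Y)$. Under the natural map $L\times(S^2)^c\to Y$, the $v_i$ pull back to the projections and $u$ pulls back to $\alpha$. Restriction along this map, followed by slant product with the stable fundamental class of $(S^2)^c$, is a map
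$$\sigma\colon\Sph^{2c}\wedge DY_+\to DL_+.$$
Over $Y$, define
\begin{align*}
\kappa&=\sigma\circ\Gamma(\hat v_1\wedge\dots\wedge\hat v_c)\colon Q_{c-1}\to DL_+,\\
\kappa'&=\Sigma^2\sigma\circ\Gamma(\hat u\wedge\hat v_1\wedge\dots\wedge\hat v_c)\colon Q_c\to\Sigma^2DL_+.
\end{align*}
Then $\kappa\circ e_{c-1}=1$. Since $\hat u\circ e=u$, the composite $\kappa'\circ\Gamma(e\wedge1)$ is $\kappa$ followed by multiplication by $\alpha$.

Split $DL_+=\Sph\vee DL$, and note that $\Sigma^2DL=\Sph/p^b$. Let $\lambda$ be the component of $\kappa$ in $\Sph$, and let $\mu$ be the component of $\kappa'$ in $\Sigma^2DL$. Multiplication by $\alpha$, followed by projection to $\Sigma^2DL$, equals $f$ on the summand $\Sph$. It is null on the summand $DL$, whose cells have dimensions $-2$ and $-1$. Thus $\mu\circ\Gamma(e\wedge1)\simeq f\circ\lambda$, and Proposition~\ref{prop:lower} applies.

\emph{Step 3: $\TC_r(Z_\theta)\geq\cat(Y^r)$.} This is a case of \cite[Corollary~6.15]{AGO}, but the direct argument is short. The first and second wedge summands give embeddings $i_1,i_2\colon Y\to Z_\theta$. They have retractions $\rho_1,\rho_2$ for which $\rho_1i_2$ and $\rho_2i_1$ are constant. Pull back a motion planning cover of $Z_\theta^r$ along $i_1\times i_2\times i_1\times\dots\times i_1$. On each resulting open set of $Y^r$, the maps $i_1\mathrm{pr}_k$ ($k\neq2$) are homotopic to $i_2\mathrm{pr}_2$. Applying $\rho_1$ and $\rho_2$ shows that every $\mathrm{pr}_k$ is null on that set, which is therefore contractible in $Y^r$.

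Finally, $Y$ is a retract of $Z_\theta$, so $\cat(Z_\theta^r)\geq\cat(Y^r)$. The three steps and \eqref{eq:bounds} give the theorem.
\end{proof}

\begin{example}
Take $p=3$, $a=1$ and $b=2$. The $4$-dimensional complex $Z=X_{1,2}\vee X_{1,2}$ has $\TC_r(Z)=3,5,6,8,9,\dots$ for $r=2,3,4,5,6,\dots$, and
$$P_Z(x)=3x-x^2-\frac{x^3}{1+x}.$$
\end{example}

\begin{remark}\label{rem:dim}
A simply connected finite complex of dimension at most $3$ is homotopy equivalent to a wedge of spheres and Moore spaces, so it has category at most $1$. Unless it is contractible or a homotopy sphere, its reduced cohomology over some field has rank at least two. Zero-divisors cup-length and \eqref{eq:bounds} then give $\TC_r=r$. The conjecture also holds for spheres \cite{FO}, so there is no simply connected counterexample below dimension $4$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $\Pi$ be a product of distinct members $X_i$ of the family. Under (1) and (3),
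$$r\sum\cat(X_i)=\TC_r(\Pi)\leq r\,\cat(\Pi)\leq r\sum\cat(X_i),$$
which proves (2). For the second assertion take $X_1=X_2=Z_\theta$ with $\theta=2-1/(r+1)$, and let $K$ be an edge. By Theorem~\ref{thm:A}, $\cat(X_i)=2$, $\TC_r(X_i)=2r$ and $\cat(X_1\times X_2)=4$. So (1) and (2) hold, whereas $\TC_r(X_1\times X_2)\leq\cat(Z_\theta^{2r})=4r-1$.
\end{proof}

\section{A transcendental $\TC$-generating function}\label{sec:transcendental}

We now take $f=\eta\colon\Sph\to\Sph^{-1}$. The dual of $B\to\Sph$ is the inclusion of the bottom cell in $C_\eta=\Sph\cup_\eta e^2$. We need two results from stable homotopy theory. The first is the Hopkins--Smith reformulation of the nilpotence theorem of \cite{DHS}.

\begin{theorem}[{see \cite[Theorem~3.30]{Ma} and \cite[Appendix~B]{BHS}}]\label{thm:HS}
There is a function $\nu(k)=o(k)$ with the following property. If $U$ is a connective $2$-local spectrum and $i<k$, then every element of $\pi_iU$ of $BP$-Adams filtration at least $\nu(k)$ is zero.
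\end{theorem}

Let $X(2)$ be the Thom spectrum of $\Omega SU(2)\to\Omega SU\simeq BU$. It is a ring spectrum with $H_*X(2)=\Z[x]$, $|x|=2$, and its $2$-skeleton is $C_\eta$. Ravenel proved that the $2$-local Bousfield class of $X(2)$ is strictly smaller than that of the sphere:

\begin{theorem}[{\cite[Section~3]{Ra1}; see also \cite[Section~7.4]{Ra2}}]\label{thm:Rav}
There is a nonzero $2$-local spectrum $I$ with $I\wedge X(2)=0$.
\end{theorem}

\subsection{The growth of $\beta_\eta$}

\begin{lemma}\label{lem:sublinear}
$\beta_\eta(r)=o(r)$.
\end{lemma}

\begin{proof}
Let $K_j$ be the cofibre of $(\Phi_\eta^{\wedge r})_j\to\Sph$, and put $K_{-1}=\Sph$. A model for $H\Z\wedge\Phi_\eta$ is $\Z\oplus C'$. Here $\Z$ has degree and weight $0$, and $C'$ is the acyclic complex with $\partial t=g$, where $t$ has degree $-1$ and weight $1$, and $g$ has degree $-2$ and weight $0$.

So for $j\geq0$ the chains of $K_j$ are a direct sum of quotients of complexes $C'^{\otimes m}$, $1\leq m\leq r$, by their parts of weight at most $j$. In $C'^{\otimes m}$, weight $k$ means degree $k-2m$. As $C'^{\otimes m}$ is acyclic, the homology of the quotient is free and lies in degree $j+1-2m$. Hence, for all $j\geq-1$, the finite spectrum $K_j$ is $(-2r)$-connective and can be built from cells of dimension congruent to $j+1$ modulo $2$.

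Localize at $2$. By parity, each composite $K_{j-1}\to K_j\to BP\wedge K_j$ is null. Therefore $\Sph=K_{-1}\to K_j$ has $BP$-Adams filtration at least $j+1$. By Theorem~\ref{thm:HS}, applied to $\Sigma^{2r}K_j$, this map is $2$-locally null for $j=\nu(2r+1)$. After inverting $2$ we have $\eta=0$, so $\Sph\to K_0$ is already null. Thus $\beta_\eta(r)\leq\nu(2r+1)$.
\end{proof}

Let $F_m$ be the $2m$-skeleton of $X(2)$. The next proof splits a smash power by an element of a group ring, a technique of J.~Smith (see \cite[Appendix~C]{Ra2}).

\begin{lemma}\label{lem:steinberg}
If $m=2^k-1$, then $2$-locally the bottom cell $\Sph\to C_\eta^{\wedge m}$ extends over $F_m$.
\end{lemma}

\begin{proof}
Work $2$-locally, and put $V=H_*C_\eta=\Z_{(2)}\{1,x\}$. Multiplication in $X(2)$ gives a map $C_\eta^{\wedge m}\to F_m$. In homology it sends each basis tensor containing $i$ copies of $x$ to $x^i$. The symmetrizer $\frac1{m!}\sum_{\tau\in\Sigma_m}\tau$ sends such a tensor to $\binom mi^{-1}$ times the sum of all such tensors. All the $\binom mi$ are odd. Hence the symmetrizer preserves $V^{\otimes m}$, and its image maps isomorphically to $H_*F_m$.

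We claim that the symmetrizer acts on $V^{\otimes m}$ as some $\varepsilon\in\Z_{(2)}[\Sigma_m]$ does. Let $\Lambda$ be the lattice of those endomorphisms of $V^{\otimes m}$ that are rational combinations of permutations. Then $\Lambda/2$ embeds in $\operatorname{End}(V^{\otimes m}/2)$ and, after extension of scalars, commutes with $GL_2(\overline{\mathbb F}_2)$. Over an infinite field, the commutant of the general linear group on a tensor power is spanned by permutations \cite[Theorem~4.1]{DP}. So permutations span $\Lambda/2$, and Nakayama's lemma proves the claim.

The self-map $\varepsilon$ of $C_\eta^{\wedge m}$ is idempotent in homology. Hence $C_\eta^{\wedge m}$ is equivalent to the wedge of the telescopes of $\varepsilon$ and $1-\varepsilon$. The first summand maps to $F_m$ by a homology isomorphism, and so by an equivalence. Its inverse gives the required extension.
\end{proof}

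\begin{lemma}\label{lem:unbounded}
$\beta_\eta(r)\to\infty$.
\end{lemma}

\begin{proof}
Let $I$ be as in Theorem~\ref{thm:Rav}, and let $C_\infty=\hocolim_rC_\eta^{\wedge r}$, formed using the bottom cell. Any element of $\pi_*(I\wedge C_\eta^{\wedge r})$ dies after smashing with $X(2)$. So it dies after smashing with $F_m$, for some $m=2^k-1$. By Lemma~\ref{lem:steinberg} it dies in $I\wedge C_\eta^{\wedge(r+m)}$. Thus $I\wedge C_\infty=0$.

Fix $j$, and put $R^r=D\bigl((\Phi_\eta^{\wedge r})_j\bigr)$. The duals of \eqref{eq:trans} are maps $R^r\to R^{r+1}$ under $\Sph$. Let $R^\infty$ be their homotopy colimit. By \eqref{eq:gr}, $R^r$ has a filtration with the $j+1$ quotients
$$\bigvee_{J\subseteq[r],\ |J|=i}\Sigma^iC_\eta^{\wedge([r]\setminus J)},\qquad0\leq i\leq j.$$
The transition maps preserve these filtrations. They send the summand indexed by $J$ to the summand indexed by $J$, by inserting the bottom cell in the last factor. So $R^\infty$ has a finite filtration whose quotients are wedges of suspensions of $C_\infty$. Therefore $I\wedge R^\infty=0$.

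If $\beta_\eta(r)\leq j$ for all $r$, then each $\Sph\to R^r$ has a retraction. Then $\pi_*I$ injects into every $\pi_*(I\wedge R^r)$, and hence into $\pi_*(I\wedge R^\infty)=0$. This contradicts $I\neq0$. So the nondecreasing function $\beta_\eta$ is unbounded.
\end{proof}

\subsection{The manifold}

\begin{lemma}\label{lem:manifold}
There is a closed, smooth, $2$-connected, stably parallelizable $10$-manifold $M$ with torsion-free homology and $H_4(M)=0$, together with classes $u,v,w\in\widetilde\pi^3(M)$ and $y\in\widetilde\pi^7(M)$ such that $uv=\eta y$ and $yw$ has degree $\pm1$.
\end{lemma}

\begin{proof}
Start with the stably parallelizable manifold
$$N=(S^4\times S^3\times S^3)\,\#\,(S^3\times S^7).$$
Collapse the second summand and project to the three factors of the first, obtaining $t\in\widetilde\pi^4(N)$ and $v,w\in\widetilde\pi^3(N)$. Collapse the first summand and project to $S^3$, obtaining $s\in\widetilde\pi^3(N)$. Classes from different summands have product zero. So $u=\eta t+s$ and $y=tv$ satisfy $uv=\eta y$, and $yw$ has degree $\pm1$.

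Let $\iota_4$ be the inclusion of $S^4$ in the first summand, and $\iota_3$ that of $S^3$ in the second. By general position, $\iota_4+\iota_3\circ\eta\in\pi_4(N)$ is represented by an embedded sphere. Its normal bundle is stably trivial of rank $6$, and hence trivial. Let $M$ be the result of surgery on this sphere and let $\Omega$ be the trace, so that
$$N\cup e^5\simeq\Omega\simeq M\cup e^6.$$
Since $\pi_4(SO)=0$, a stable framing of $N$ extends over $\Omega$, and $M$ is stably parallelizable.

The inclusion $M\to\Omega$ is $5$-connected. So $M$ is $2$-connected, $H_3(M)=\Z^3$ and $H_4(M)=0$. Poincar\'e duality then shows that the homology of $M$ is torsion-free.

The class $u$ restricts to $\eta+\eta=0$ on the embedded sphere, and $v,w,y$ also restrict to zero. So all four classes extend over $\Omega$. The relation $uv=\eta y$ persists on $\Omega$ because $\widetilde\pi^6(S^5)=0$. Restrict the classes to $M$. The degree of $yw$ is unchanged, since $M$ and $N$ are homologous in $\Omega$.
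\end{proof}

\begin{proposition}\label{prop:M}
$\cat(M^r)=2r+\beta_\eta(r)$ for all $r\geq1$.
\end{proposition}

\begin{proof}
The evaluation $\Sigma\Omega M\to M$ is $5$-connected. So a fibre $\E_x$ of $\E$ is $3$-connective, with $H_3$ free and $H_4=0$. Therefore $\E_x^{\wedge3}$ has a cell structure with no cells below dimension $9$ and none in dimension $10$. It follows that every element of $\pi_{10}(\E_x^{\wedge3})$ is a multiple of $\eta$.

Up to homotopy, $M$ is a $7$-dimensional complex with one $10$-cell attached. Sections of $\E^{\wedge3}$ over the $7$-skeleton form a $2$-connective spectrum. Hence $\Sigma^{-10}\E_x^{\wedge3}\to Q_2$ is onto in $\pi_0$, and $e_2$ factors through $\eta\colon\Sph\to\Sph^{-1}$. Proposition~\ref{prop:upper}, with $n=3$ and $c=2$, gives the upper bound.

A stable framing gives a stable fundamental class $\zeta\colon\Sph^{10}\to\Sigma^\infty M_+$. We choose its sign so that $yw$ evaluates to $1$. Define
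\begin{align*}
\lambda&\colon Q_1\xrightarrow{\ \Gamma(\hat y\wedge\hat w)\ }\Sph^{10}\wedge DM_+\xrightarrow{\ 1\wedge D\zeta\ }\Sph,\\
\mu&\colon Q_2\xrightarrow{\ \Gamma(\hat u\wedge\hat v\wedge\hat w)\ }\Sph^{9}\wedge DM_+\xrightarrow{\ 1\wedge D\zeta\ }\Sph^{-1}.
\end{align*}
Then $\lambda\circ e_1=1$. Moreover,
$$(\hat u\wedge\hat v)\circ(e\wedge1)=u\cdot\hat v=\widehat{uv}=\eta\hat y,$$
so $\mu\circ\Gamma(e\wedge1)\simeq\eta\circ\lambda$. Proposition~\ref{prop:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:bounds} and Proposition~\ref{prop:M},
$$\beta_\eta(r-1)-2\leq\TC_r(M)-2r\leq\beta_\eta(r).$$
The two limits now follow from Lemmas~\ref{lem:sublinear} and~\ref{lem:unbounded}.

By \eqref{eq:bounds} and the product inequality, the differences $\TC_{r+1}(M)-\TC_r(M)$ lie between $0$ and $2\,\cat(M)$. They are not eventually periodic. Otherwise $\TC_r(M)-\gamma r$ would be bounded for some $\gamma$, which contradicts the two limits. Szeg\H{o}'s theorem \cite[Chapter~11]{Re} states that a power series with finitely many distinct coefficients either has eventually periodic coefficients or has the unit circle as a natural boundary. Applying it to $(1-x)\F_M(x)$ completes the proof.
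\end{proof}

\end{document}
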